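\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ov}{\overline}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Homotopy groups of manifolds in the metastable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a closed $(n-1)$-connected manifold of dimension at most $3n-3$. We prove that at each prime $p\geq 5$ the loop space of $M$ determines, and is determined by, the homotopy type of $M$ with a point removed. Thus, away from $6$, the homotopy groups of $M$ do not depend on how its top cell is attached. Nothing is assumed about Betti numbers, torsion or inertness. The statement is false at $2$ and at $3$. We also show that every $7$-connected $16$-manifold with middle Betti number $1$ has the homotopy groups of the Cayley plane. This completes the classification of $(n-1)$-connected $2n$-manifolds by their homotopy groups.
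\end{abstract}

\tableofcontents

\section{Introduction}

Attaching a cell to a space usually changes its homotopy groups in a way that depends delicately on the attaching map. Closed manifolds behave better than this. Basu and Basu \cite{BB1} proved that the homotopy groups of an $(n-1)$-connected $2n$-manifold with $n^{\rm th}$ Betti number $r\geq2$ are determined by $r$, and are sums of homotopy groups of spheres. Beben and Theriault \cite{BT1} obtained the dependence on $r$ independently for $n\neq4,8$. Write $\ov M$ for the manifold $M$ with a point removed. Here $\ov M$ is a wedge of $r$ spheres, so the theorem says that $\pi_*M$ depends only on $\ov M$.

There have been many extensions. Manifolds of dimension at most $3n-2$ were treated in \cite{BB2}, for total Betti number greater than $4$ and after inverting a set of primes that includes those occurring in the torsion. Dimension $2n+1$ was studied in \cite{Bas,BT2,BW,HT}. In particular, Beben and Wu \cite{BW} showed that for odd $n\geq5$ the homology classifies these loop spaces at odd primes. Stanton and Theriault \cite{ST} decomposed $\Omega M$ when $\ov M$ is a co-$H$-space and a sphere of the lowest dimension is a retract of $M$. Much of this work goes through \emph{inertness} of the top cell, meaning that $\Omega\ov M\to\Omega M$ has a homotopy section. Rationally this holds unless the cohomology is monogenic \cite{HL}. For local results see \cite{Th,BCHST}. Inertness can fail, as it does for $SU(3)$ \cite{BCHST} and for every rational homology sphere.

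We extend the independence of the attaching map to the metastable range, where $\ov M$ may have arbitrary torsion and need not split into smaller pieces. We prove the following result (cf.\ Theorem \ref{main}).

\begin{thma}
Let $M$ and $N$ be closed $(n-1)$-connected manifolds, or finite Poincar\'e duality complexes, of dimension $d\leq 3n-3$, where $n\geq4$. Let $p\geq5$ be a prime.\\
\textup{(a)} The $p$-completions of $\Omega M$ and $\Omega N$ are homotopy equivalent if and only if $\ov M$ and $\ov N$ are $p$-locally homotopy equivalent. In that case $\pi_*M\otimes\Z_{(p)}\cong\pi_*N\otimes\Z_{(p)}$.\\
\textup{(b)} The same holds for $p=3$ if the top cells of $M$ and $N$ split off stably at $3$.
\end{thma}

For $n\leq3$ the only case other than spheres is $n=3$, $d=6$, which is in \cite{BB1}. Theorem A implies that, away from $6$, the unstable homotopy groups of these manifolds depend only on their stable homotopy type.

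In dimension $2n$ the case $r=1$ was left incomplete in \cite{BB1}. It was shown there that $8$-manifolds give two different sequences of homotopy groups, while $16$-manifolds were treated only after inverting $6$. We remove this restriction (cf.\ Theorem \ref{sixteen}).

\begin{thmb}
Let $M$ and $N$ be closed $(n-1)$-connected $2n$-manifolds, $n\geq2$, with the same $n^{\rm th}$ Betti number $r\geq0$. Then $\pi_*M\cong\pi_*N$, with exactly one exception: $n=4$, $r=1$, and $\mathcal P^1$ vanishes on $H^4(-;\F_3)$ for just one of $M$ and $N$.
\end{thmb}

The new case is that of the $16$-dimensional manifolds of Eells and Kuiper \cite{EK}. The exception in Theorem B shows that Theorem A(a) is false at $3$. It is also false at $2$ (cf.\ \S\ref{two}), so the condition $p\geq5$ is optimal.

\begin{thmc}
There are closed smooth $6$-connected $15$-manifolds $M$ and $N$ with $\ov M\simeq\ov N$ such that $\pi_{14}M$ and $\pi_{14}N$ are finite $2$-groups of different orders.
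\end{thmc}

We prove Theorem A without decomposing the loop spaces. At odd primes the attaching map is the sum of a quadratic term $\omega$ and a linear term $\lambda$. We construct maps of loop spaces, usually not loop maps, by solving a Maurer--Cartan equation for their logarithmic derivatives. One explicit solution removes $\lambda$. Its recursion is modelled on Zhang's twisting of graded algebras \cite{Zh}. Any two choices of $\omega$ become isomorphic after an unramified extension of $\Z_p$. Extension of scalars makes no sense for spaces, but it does for the equation, and we descend a solution in the spirit of the Noether--Deuring theorem and Lang's theorem.

Some limitations should be stated. We do not treat the dimensions $3n-2$ and $3n-1$, which are allowed in \cite{ST} under the hypotheses made there. We compare homotopy groups and give no formula for them in terms of spheres. We also do not know whether Theorem A(a) has counterexamples at $3$ in dimensions other than $8$.

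\medskip
\noindent{\bf Organization of the paper.} In \S\ref{prelim} we fix conventions and put the attaching map in normal form. In \S\ref{quad} we compare the loop space with a quadratic algebra in pointed spaces. Theorem A is proved in \S\ref{loops}. Theorems B and C and some consequences of Theorem A are in \S\ref{app}.

\section{Stable Maps and Attaching Maps}\label{prelim}

Until the end of \S\ref{loops}, $p$ is an odd prime, spaces and spectra are $p$-local, and homology has coefficients in $\F_p$. Manifolds of dimension less than $2n$ are homotopy spheres, so we fix $n\geq4$ and $2n\leq d\leq3n-3$. We put $S=S^{d-2}$.

\subsection{Conventions}\label{conv}

We write $[K,L]$ for pointed homotopy classes, $\{K,L\}$ for stable classes and $\tau$ for the twist map. Loop spaces are modelled by topological groups. For maps from suspensions into a group $\Gamma$, the Samelson product $\la u,v\ra$ is bilinear and antisymmetric and satisfies the Jacobi identity \cite{Ne}. We write maps out of smash products with variables, like multilinear maps. Permutations of variables stand for twist maps, so no Koszul signs appear.

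A map $u:\Sigma^iK\to\Sigma^iK'$ induces a map $Z\wedge K\to Z\wedge K'$ for every $i$-fold suspension $Z$. We say that $u$ \emph{borrows} $i$ coordinates from $Z$. We use two elementary facts.
\begin{enumerate}
\item[(C1)] Suppose that two maps borrow $i\geq1$ and $j\geq1$ coordinates, and that $i+j$ are available. Then it does not matter which coordinates are borrowed, or in which order.
\item[(C2)] Precomposition $[L,\Gamma]\to[K,\Gamma]$ with a map $g$ depends only on $\Sigma g$. So one spare coordinate is always available when we map into a group.
\end{enumerate}
We also use Serre's results \cite{To}: for $m$ even,
\begin{equation}\label{serre}
\pi_i(S^{m-1})\text{ is stable for }i<pm-3,\qquad \pi_i(S^m)\cong\pi_{i-1}(S^{m-1})\oplus\pi_i(S^{2m-1}).
\end{equation}

\subsection{Desuspending stable maps}

\begin{lemma}\label{desusp}
Let $K$ be a finite double suspension and let $L$ be $(m-1)$-connected, $m\geq2$.\\
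\textup{(a)} If $L$ is a suspension and $\dim K\leq p(m-1)$, then $[K,L]\to\{K,L\}$ is onto.\\
\textup{(b)} If $\dim K<pm$, then stably homotopic maps $K\to L$ have homotopic suspensions.
\end{lemma}

\begin{proof}
Assume the hypotheses of (a). Let $\kappa$ be a primitive root modulo $p$ and let $\psi$ be the degree $\kappa$ self-map of $L$. The Goodwillie tower $P_wL$ of the identity \cite{Go,Jo} starts with $P_1L=\Omega^\infty\Sigma^\infty L$ and consists of principal fibrations with fibres $\Omega^\infty(\partial_w\wedge L^{\wedge w})_{h\Sigma_w}$. The map $L\to P_{p-1}L$ is $(p(m-1)+1)$-connected.

For $w<p$ the order of $\Sigma_w$ is invertible, so $\psi$ acts as $\kappa^w$ on the groups of maps into the $w^{\rm th}$ layer. The number $\kappa^w-\kappa$ is a unit for $2\leq w<p$. Going up the tower, we find that the kernel of $\psi-\kappa$ on $[K,L]$ maps isomorphically onto $\{K,L\}$. This proves (a). For (b), apply this to $\Sigma K$ and $\Sigma L$, and note that every suspended map lies in the kernel.
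\end{proof}

\subsection{The attaching map of the top cell}

Let $M$ be an $(n-1)$-connected Poincar\'e duality complex of dimension $d$, and let $\ov M$ be the complement of its top cell. Then $\ov M$ has cells in dimensions $n$ to $d-n\leq2n-3$. By Freudenthal's theorem $\ov M=\Sigma X$ with $X=\Sigma^2Y$, and $X$ has cells in dimensions $n-1$ to $2n-4$. Put
\[V=\widetilde H_*(X),\qquad r=\dim V.\]
We write $\iota$ for the inclusion of $X$ in $\Omega\Sigma X$ or in $\Omega M$.

\begin{lemma}\label{normal}
The adjoint of the attaching map of the top cell is $\frac12\la\iota,\iota\ra\omega+\iota\lambda$, for maps $\omega:S\to X\wedge X$ and $\lambda:S\to X$ with the following properties.\\
\textup{(a)} $\tau\omega=-\omega$, and $\omega$ is the fourfold suspension of a map into $Y\wedge Y$.\\
\textup{(b)} For every spectrum $Z$, the map $\{X,Z\}\to\{S,X\wedge Z\}$, $u\mapsto(1\wedge u)\omega$, is bijective.\\
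\textup{(c)} If the top cell splits off stably, then we may take $\lambda=0$.
\end{lemma}

\begin{proof}
Let $f:S\to\Omega\Sigma X$ be the adjoint and let $\omega$ be its James--Hopf invariant. In the stable splitting $\bigvee_k X^{\wedge k}$ of $\Omega\Sigma X$, the $X\wedge X$-component of the reduced diagonal is $1+\tau$ on the summand $X\wedge X$ and zero on the others. The reduced diagonal of $S$ is null, so $(1+\tau)\omega=0$. The Hopf invariant of $\frac12\la\iota,\iota\ra\omega$ is then $\frac12(1-\tau)\omega=\omega$. The EHP sequence is exact in degree $d-2\leq3n-5$, and it provides $\lambda$.

Freudenthal's theorem gives the rest of (a), as $d-6\leq4n-13$. Up to signs, the class $\omega_*\in V\otimes V$ is the cup product pairing of $M$. It is therefore nonsingular, which gives (b). The stable class of the attaching map is $\lambda$, so (c) follows from Lemma \ref{desusp}(b).
\end{proof}

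We write $M=M(\omega,\lambda)$. If $F(x,y)$ is a map defined on $X\wedge X$, possibly smashed with other factors, then $\sum F(x,y)$ denotes its composite with $\omega$. Thus $\sum F(y,x)=-\sum F(x,y)$, and in $\Omega M$ we have
\begin{equation}\label{rel}
\tfrac12\textstyle\sum\la\iota x,\iota y\ra=-\iota\lambda .
\end{equation}

\section{Quadratic Algebras in Pointed Spaces}\label{quad}

In this section $r\geq2$. An \emph{algebra} is an $E_1$-algebra for the smash product of pointed spaces or of spectra, and $T(K)=\bigvee_{k\geq0}K^{\wedge k}$ is the free algebra on $K$.

\subsection{A graded model}

Let $A=A(\omega)$ be the homotopy pushout of the algebra maps $S^0\leftarrow T(S)\to T(X)$ given by $0$ and $\omega$. It is graded by \emph{weight}, with $X$ in weight $1$ and $S$ in weight $2$. Thus $A=\bigvee A_k$, where $A_0=S^0$, $A_1=X$, and $A_2$ is the cone of $\omega$.

Since $d-1\leq2(2n-4)$, any smash product of copies of $X$, $S$ and the $A_i$ with total weight $k\geq1$ has cells in dimensions $k(n-1)$ to $k(2n-4)$. By Freudenthal's theorem these spaces are suspensions, and \emph{weight-preserving maps between them are the same as stable maps}. We use this without further comment.

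For an algebra $B$, the space of algebra maps $A\to B$ is the fibre of
\begin{equation}\label{fib}
\Map(X,B)\longrightarrow\Map(S,B),\qquad g\mapsto\textstyle\sum g(x)g(y).
\end{equation}
Suppose that $B$ is a ring spectrum. The homotopy classes of algebra maps with a given restriction $g$ to $X$, if there are any, then form a torsor under the cokernel of
\begin{equation}\label{torsor}
\delta_g:\{\Sigma X,B\}\to\pi_{d-1}B,\qquad \delta_g(h)=\textstyle\sum\big(h(x)g(y)+g(x)h(y)\big).
\end{equation}
For graded maps the same holds with $\{\Sigma X,B_1\}\to\pi_{d-1}B_2$.

\begin{lemma}\label{homology}
The algebras $H_*(\Omega M(\omega,\lambda))$ and $\widetilde H_*(A)$ are both $H=T(V)/(\omega_*)$. For $k\geq0$ there is a cofibre sequence
\[S\wedge A_k\to X\wedge A_{k+1}\to A_{k+2}\]
whose maps are $a\mapsto\sum x\wedge ya$ and the product.
\end{lemma}

\begin{proof}
Both chain algebras are obtained from $T(V)$ by adjoining a generator with boundary $\omega_*$; for the loop space see \cite{AH}. The tensor $\omega_*$ is nonsingular and $r\geq2$. So over $\ov{\F}_p$ there is an ordered homogeneous basis of $V$ in which the leading monomial of $\omega_*$ is a product of two different letters. By Anick's theorem \cite{An}, such a relation is strongly free. This means that the chain algebra has homology $H$, and that
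\[0\to\omega_*\otimes H\to V\otimes H\to H\to\F_p\to0\]
is exact. The composite of the two maps in the statement is null, and the induced map from the cofibre is a homology isomorphism.
\end{proof}

\subsection{Comparison with the loop space}

For a group $\Gamma$, let $E_i(\Gamma)=\Omega^i\Sigma^i\Gamma_+$. This is the space of pointed equivariant self-maps of $S^i\wedge\Gamma_+$, so it is an algebra under composition. Suspension, stabilization and the smash product $E_i(\Gamma)\wedge E_j(\Gamma')\to E_{i+j}(\Gamma\times\Gamma')$ are algebra maps.

A map $u$ from a suspension to $\Gamma$ gives a pointed map $\bar u=u-1$ to $E_1(\Gamma)$. In $E_2(\Gamma)$, classes coming from $E_1(\Gamma)$ satisfy both distributive laws. A product in which a variable is repeated factors through a reduced diagonal and vanishes. Expanding a commutator therefore gives Samelson's formula $\ov{\la u,v\ra}=\bar u\bar v-\bar v\bar u$ in $E_2(\Gamma)$.

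\begin{prop}\label{compare}
Let $G=\Omega M(\omega,0)$. There are an algebra map $e:A\to E_2(G)$ extending $\bar\iota$, and a graded algebra map $\Delta:A\to A\wedge A$, with the following properties.\\
\textup{(a)} The adjoint $e:\Sigma^2A\to\Sigma^2G_+$ is a homotopy equivalence.\\
\textup{(b)} $\Delta x=x\wedge1+1\wedge x$ on $X$. As a graded map of ring spectra, $\Delta$ is counital, cocommutative and coassociative up to homotopy.\\
\textup{(c)} If $\Delta_G$ is the diagonal of $G$, then $\Delta_Ge$ and $(e\wedge e)\Delta$ are homotopic as maps $S\wedge A\to S\wedge(G\times G)_+$.
\end{prop}

\begin{proof}
By \eqref{rel} and Samelson's formula, $\sum\bar\iota(x)\bar\iota(y)=0$ in $E_2(G)$. A null-homotopy defines $e$. The augmentation $E_2(G)\to E_2(1)$ has a section, so we may adjust the null-homotopy to make $e$ preserve augmentations. Lemma \ref{homology} gives (a).

Stably $e$ is an equivalence of ring spectra, so we can define a map of ring spectra $\Delta=(e\wedge e)^{-1}\Delta_Ge$. Its restriction $g$ to $X$ is as stated, because $X$ is a suspension. We claim that $\Delta$ is homotopic to a graded map.

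Put $B=A\wedge A$. As $g$ has weight $1$, some graded algebra map extends it, and the cokernel of \eqref{torsor} is a sum of groups $Q_k$, one for each weight. We have $Q_k=0$ for $k\geq3$, since $d-1<3(n-1)$. The sphere $B_0$ is central and $\omega$ is antisymmetric, so $\delta_g$ vanishes on $\{\Sigma X,B_0\}$. Hence $Q_0=\pi_{d-1}B_0$ and $Q_1=\pi_{d-1}B_1$, and the obstruction to being graded lies in $Q_0\oplus Q_1$. The two projections $B\to A$ are jointly injective on these groups, and they carry $\Delta$ to the identity. This proves the claim. Since $Q_2$ is a summand of the cokernel, homotopic graded maps are homotopic as graded maps. So (b) follows from the corresponding properties of $\Delta_G$. The terms of \eqref{fib} for graded maps to $B$ are stable in the relevant degrees, so $\Delta$ comes from a graded algebra map of pointed spaces.

For (c), put $J=d-2$. We have two algebra maps $A\to E_J(G\times G)$ that are stably homotopic. By \eqref{fib}, they are homotopic provided that stabilization of $E_J(G\times G)$ is bijective on $[X,-]$, onto on $[\Sigma X,-]$, and injective on $\pi_{d-1}$. The first two conditions hold since $\dim\Sigma X\leq J-2$. As $G$ is $2$-connected,
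\[\pi_{d-1}E_J(G\times G)=\pi_{2J+1}(S^J)\oplus\pi_{2J+1}\big(\Sigma^J(G\times G)\big).\]
The second summand is stable by Freudenthal's theorem. The first is stable by \eqref{serre}, because the second stable stem has no odd torsion.
\end{proof}

We write $\Delta a=a_1\wedge a_2$, with the sum over weights understood.

\subsection{Extension of scalars}

Let $\omega'$ be another map satisfying (a) and (b) of Lemma \ref{normal}, with associated $A'$, $G'$, $e'$ and $\Delta'$. Let $R$ be the ring of Witt vectors of a finite field of characteristic $p$. A pair
\[\gamma\in\{X,X\}\otimes R,\qquad\phi\in\textstyle\prod_k\big(\{A_k,A'_k\}\otimes R\big)\]
is called \emph{admissible} if $(\gamma\wedge\gamma)\omega\in R\,\omega'$ and
\[\phi(1)=1,\qquad\phi(xa)=\gamma(x)\phi(a),\qquad\Delta'\phi=(\phi\wedge\phi)\Delta .\]

\begin{lemma}\label{adm}
Every $\gamma$ with $(\gamma\wedge\gamma)\omega\in R\,\omega'$ belongs to an admissible pair.
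\end{lemma}

\begin{proof}
Let $\Sp_R$ be the commutative ring spectrum with homotopy groups $\pi_*\Sp\otimes R$ that is \'etale over the $p$-complete sphere \cite[\S7.5]{Lu}. By \eqref{fib}, $\gamma$ extends to a graded algebra map $\phi:A\to A'\wedge\Sp_R$. Consider the graded algebra maps $\alpha=\Delta'\phi$ and $\beta=(\phi\wedge\phi)\Delta$ to $B=A'\wedge A'\wedge\Sp_R$. They have the same restriction $g$ to $X$, and
\[B_2=\big(A'_2\vee A'_2\vee(X\wedge X)\big)\wedge\Sp_R .\]
Both maps are fixed by the twist and $2$ is invertible. So $\alpha-\beta$ is represented, in the torsor of \eqref{torsor}, by a class $(o_1,o_1,o_2)$ with $\tau o_2=o_2$. Both maps project to $\phi$, so $o_1=\delta_\gamma(h)$ for some $h$. Subtracting the twist-invariant class $\delta_g(h,h)$, we may assume that $o_1=0$.

Now change the null-homotopy defining $\phi$ by the image $\eta\in\pi_{d-1}(A_2'\wedge\Sp_R)$ of $-o_2/2$. This changes $\alpha$ by $\Delta'\eta=(\eta,\eta,-o_2)$. It changes $\beta$ by $(\eta,\eta,0)$, because the counital map $\Delta$ has degree one from the relation cell of $A$ to each of the two relation cells of $A\wedge A$. After this change $\alpha\simeq\beta$.
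\end{proof}

\section{Loop Spaces of $(n-1)$-connected $d$-manifolds}\label{loops}

Until \S\ref{rankone} we keep the assumption $r\geq2$ and the notation $G=\Omega M(\omega,0)$.

\subsection{A Maurer--Cartan equation}

Let $\Gamma$ be a connected group that is $p$-local or $p$-complete. For $c,c'\in[X\wedge A,\Gamma]$ define elements of $[S\wedge A,\Gamma]$ by
\[(\partial c)(a)=\textstyle\sum c(y,xa),\qquad[c,c'](a)=\sum\la c(x,a_1),c'(y,a_2)\ra .\]
The bracket is bilinear. It is symmetric, because $\omega$ and the Samelson product are antisymmetric and $\Delta$ is cocommutative. We consider the equation
\begin{equation}\label{MC}
\partial c=\tfrac12[c,c].
\end{equation}
Informally, $c(x,g)$ is the logarithmic derivative $\Phi(xg)\Phi(g)^{-1}$ of a map $\Phi:G\to\Gamma$.

\begin{prop}\label{integrate}
If $c$ satisfies \eqref{MC}, then there is a map $\Phi:G\to\Gamma$ such that
\begin{equation}\label{rec}
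\Phi_*(1)=1,\qquad\Phi_*(va)=c_*(v\otimes a_1)\,\Phi_*(a_2)\qquad(v\in V,\ a\in H).
\end{equation}
These formulae determine $\Phi_*$.
\end{prop}

\begin{proof}
Let $G$ act on the group of unpointed maps $\Gamma^G$ by $(gz)(h)=z(g^{-1}h)$, and put $\Pi=\Gamma^G\rtimes G$. Borrowing two coordinates from $X$, the map $e$ identifies $X\wedge A$ with $X\wedge G_+$. So $c$ corresponds to a pointed map $\tilde c:X\to\Gamma^G$. Put $\xi=\tilde c+\iota:X\to\Pi$. By \eqref{rel},
\[\textstyle\frac12\sum\la\xi x,\xi y\ra=\frac12\sum\la\tilde cx,\tilde cy\ra+\sum\la\iota x,\tilde cy\ra\ \in\ \pi_{d-2}(\Gamma^G)=[S\wedge G_+,\Gamma].\]

Pull this class back along $e:S\wedge A\to S\wedge G_+$. By Lemma \ref{normal}(a), $e$ can be moved past $\omega$, borrowing from either copy of $X$. By Proposition \ref{compare}(c), the first term becomes $\frac12[c,c]$. The product $\la\iota x,\tilde cy\ra$ is $g\mapsto-\tilde c(y)(\bar\iota(x)g)$. Also $\bar\iota(x)e(a)=e(xa)$, and by (C1) and (C2) it does not matter how the three coordinates needed here are borrowed. So the second term becomes $-\partial c$.

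Thus the class vanishes, and the adjoint of $\xi$ extends to a map $M(\omega,0)\to B\Pi$. Let $\rho:G\to\Pi$ be its loop map. The composite $G\to\Pi\to G$ fixes $V$, so it is the identity in homology. Define $\epsilon:\Pi\to\Gamma$ by $\epsilon(z,g)=z(g)$, and put $\Phi=\epsilon\rho$. We have
\[\epsilon\big((z,g)(z',g')\big)=z(gg')\,\epsilon(z',g').\]
Since $v$ is primitive and $\tilde c$ is pointed, this gives \eqref{rec}. The last assertion holds because $V$ generates $H$.
\end{proof}

\subsection{Removing the linear term}

\begin{prop}\label{linear}
If $p\geq5$ and $r\geq2$, then $\Omega M(\omega,0)\simeq\Omega M(\omega,\lambda)$.
\end{prop}

\begin{proof}
Let $\Gamma=\Omega M(\omega,\lambda)$. By Lemma \ref{normal}(b) there is $\ell\in\{X,S^0\}$ with $\sum\ell(y)x=\lambda$. Antisymmetry gives the stable identities
\begin{equation}\label{ell}
\textstyle\sum\ell(y)x=\lambda,\qquad\sum\ell(x)y=-\lambda,\qquad\sum\ell(x)\ell(y)=\ell\lambda=0 .
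\end{equation}
For $k\geq1$ we have $(k+1)(2n-4)\leq5(k(n-1)-1)$. So by Lemma \ref{desusp}(a), the stable map $\ell\wedge1$ is realized by a map $X\wedge A_k\to A_k$, which we write as $\ell(x)a$. We also have
\[\dim(S\wedge A_k)\leq3n-5+k(2n-4)<5\max(k,1)(n-1).\]
By Lemma \ref{desusp}(b) and (C2), we may therefore use \eqref{ell} in any map from $S\wedge A_k$ to a smash product of weight at least $\max(k,1)$ that is followed by a map to $\Gamma$. All uses below are of this kind.

We construct maps $D:A_k\to\Gamma$ for $k\geq1$, such that $D=\iota$ on $A_1$ and
\begin{equation}\label{D}
D(xa)=\la\iota x,Da\ra-(k+1)D(\ell(x)a)\qquad(a\in A_k,\ k\geq1).
\end{equation}
Suppose that $D$ is defined up to weight $k+1$. By Lemma \ref{homology}, it extends to weight $k+2$ if the class
\[o(a)=\textstyle\sum\la\iota x,D(ya)\ra-(k+2)\sum D(\ell(x)ya)\ \in\ [S\wedge A_k,\Gamma]\]
vanishes. For $k=0$ it is $-2\iota\lambda+2\iota\lambda=0$, by \eqref{rel}. For $k\geq1$, \eqref{D} and \eqref{ell} give
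\begin{equation}\label{Dl}
D(\lambda a)=\la\iota\lambda,Da\ra .
\end{equation}
The Jacobi identity and \eqref{rel} give $\sum\la\iota x,\la\iota y,Da\ra\ra=-\la\iota\lambda,Da\ra$. Hence
\[o(a)=\big(-1-(k+1)+(k+2)\big)\la\iota\lambda,Da\ra=0 .\]

Define $c(x,1)=\iota x$, and $c(x,a)=-D(\ell(x)a)$ in positive weights. Then $\partial c(a)=-D(\lambda a)$ for all $a$. In weight $0$ this is $-\iota\lambda=\frac12[c,c]$. In positive weight, the terms of $\frac12[c,c](a)$ in which $a_1$ and $a_2$ both have positive weight contain the factor $\sum\ell(x)\ell(y)=0$. The other two terms are equal, and they add up to
\[-\textstyle\sum\la\iota x,D(\ell(y)a)\ra=-\la\iota\lambda,Da\ra .\]
By \eqref{Dl}, $c$ satisfies \eqref{MC}.

Since $\ell$ is zero in homology, \eqref{rec} becomes $\Phi_*(va)=v\,\Phi_*(a)$. So $\Phi_*$ is the identity of $T(V)/(\omega_*)$, and $\Phi$ is an equivalence.
\end{proof}

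\subsection{Changing the quadratic term}

We will need a fact about finite fields.

\begin{lemma}\label{field}
Let $q$ be an even power of $p$ and let $k_0<\sqrt q$. There are $t_1,\dots,t_l\in\F_q$ such that, for $1\leq k\leq k_0$, the Galois conjugates of $\sum_it_i^k$ form a basis of $\F_q$ over $\F_p$.
\end{lemma}

\begin{proof}
Let $I$ be the set of $k\leq k_0$ that are prime to $p$, and write $q=p^m$. The numbers $kp^j$, for $k\in I$ and $0\leq j<m$, are distinct modulo $q-1$. Indeed, a congruence between two of them can be put in the form $kp^j\equiv k'$ with $0\leq j\leq m/2$, and then both sides are less than $q-1$. By independence of characters, no nonzero vector $(b_k)_{k\in I}$ has $\operatorname{Tr}(\sum_kb_kt^k)=0$ for all $t\in\F_q$. So the vectors $(t^k)_{k\in I}$ generate $\F_q^I$ additively. Choose the $t_i$ so that $\sum_it_i^k=b$ for every $k\in I$, where $b$ generates a normal basis. Then $\sum_it_i^{kp^j}=b^{p^j}$ is a conjugate of $b$.
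\end{proof}

\begin{prop}\label{quadratic}
If $p$ is odd and $r\geq2$, then $G=\Omega M(\omega,0)$ and $G'=\Omega M(\omega',0)$ have homotopy equivalent $p$-completions.
\end{prop}

\begin{proof}
Let $\Gamma$ be the $p$-completion of $G'$, and let $H'=H_*(\Gamma)$. The group $\mm=\prod_k[X\wedge A_k,\Gamma]$ is a product of finitely generated $\Z_p$-modules. Fix $k_0\geq1$. Let $q=p^{2^s}$ with $s$ large, let $R$ be the Witt vectors of $\F_q$, and put $\Gal=\Gal(\F_q/\F_p)$ and $\mm_R=\mm\otimes_{\Z_p}R$. The operations $\partial$ and $[\ ,\ ]$ extend $R$-linearly.

\smallskip
\emph{Step 1: admissible pairs act on solutions.}
Let $Z$ be $X$ or $S$, and let $u:K\wedge Z\to\Gamma$. Write $a'\cdot u$ for the composite
\[A'\wedge K\wedge Z\xrightarrow{\ e'\ }G'_+\wedge K\wedge Z\xrightarrow{1\wedge u}G'_+\wedge\Gamma\longrightarrow\Gamma ,\]
where $e'$ borrows from $Z$ and the last map is conjugation. This is additive in $u$, and
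\begin{equation}\label{action}
\begin{gathered}
1\cdot u=u,\qquad(xa')\cdot u=\la\iota x,a'\cdot u\ra,\\
\textstyle a'\cdot\sum\la u(x),v(y)\ra=\sum\la a'_1\cdot u(x),a'_2\cdot v(y)\ra .
\end{gathered}
\end{equation}
The second formula holds because $e'$ is an algebra map extending $\bar\iota$; here we use (C1) and (C2). The third holds because conjugation preserves commutators, by Proposition \ref{compare}(c) for $G'$ and Lemma \ref{normal}(a). That lemma also shows that $a'\cdot$ commutes with $\sum$.

For a graded map $\phi:A\to A'$ and $c\in[Z\wedge A,\Gamma]$, put
\[(\phi\star c)(z,a)=\phi(a_1)\cdot c(z,a_2).\]
This is additive in $\phi$ and in $c$, so it extends over $R$. The formulae \eqref{action} are additive in each argument, so they extend as well. Let $(\gamma,\phi)$ be admissible. Regard $\gamma$ as the element of $\mm_R$ equal to $\iota\gamma$ on $X\wedge A_0$ and zero elsewhere. Then $\partial\gamma=0$, and $[\gamma,\gamma]=0$ because $(\gamma\wedge\gamma)\omega\in R\,\omega'$. Moreover,
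\[\partial(\phi\star c)=[\gamma,\phi\star c]+\phi\star\partial c,\qquad\phi\star[c,c]=[\phi\star c,\phi\star c].\]
The first identity follows from $\Delta(xa)=xa_1\wedge a_2+a_1\wedge xa_2$, the relation $\phi(xa)=\gamma(x)\phi(a)$, and the second formula of \eqref{action}. The second identity follows from $\Delta'\phi=(\phi\wedge\phi)\Delta$ and the third formula. Consequently the affine map
\[T_\phi(c)=\gamma+\phi\star c\]
of $\mm_R$ preserves the set of solutions of \eqref{MC}.

\smallskip
\emph{Step 2: descent.}
Consider pairs $(T,\chi)$ of the following kind. The map $T$ is an $R$-affine self-map of $\mm_R$ whose linear part is the identity plus terms that raise weight. The map $\chi:H\otimes\F_q\to H'\otimes\F_q$ is linear, preserves degree and weight, and has $\chi(1)=1$. Under composition in $T$ and convolution in $\chi$, these pairs form a pro-$p$ group on which $\Gal$ acts.

Let $\mathcal H$ be the closure of the submonoid generated by the pairs $(T_\phi,\phi_*)$, for all admissible $(\gamma,\phi)$. A closed submonoid of a profinite group is a subgroup, and $\mathcal H$ is stable under $\Gal$. We claim that for $(T,\chi)\in\mathcal H$ and $c=T(0)$:
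\begin{center}
$c$ satisfies \eqref{MC}, and $\chi$ is a coalgebra map satisfying \eqref{rec} in place of $\Phi_*$.
\end{center}
These conditions are closed and they hold for the identity. They are preserved by left multiplication by $(T_\phi,\phi_*)$. For \eqref{MC} this is Step 1. For \eqref{rec} it follows from
\[(\phi_**\chi)(va)=\gamma_*(v)\,\phi_*(a_1)\chi(a_2)+\phi_*(a_1)\,c_*(v\otimes a_2)\,\chi(a_3),\]
because conjugation induces the adjoint action in homology. This proves the claim.

Let $P_k\subset H$ be the primitive elements of weight $k$. Convolution is addition on primitives, so restricting $\chi$ to them is a $\Gal$-equivariant homomorphism on $\mathcal H$. As $\Gal$ is a $2$-group and $\mathcal H$ is a pro-$p$ group, every fixed element of the image comes from a fixed element of $\mathcal H$. For a fixed element, $c$ lies in $\mm$, and Proposition \ref{integrate} applies. We conclude that for any admissible pairs $(\gamma_i,\phi_i)$ there is a solution $c\in\mm$ whose map $\Phi_*$ preserves weight and is given on primitives by
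\begin{equation}\label{trace}
\textstyle\sum_i\sum_{\sigma\in\Gal}\sigma(\phi_{i*}).
\end{equation}

\smallskip
\emph{Step 3: choosing the pairs.}
By Lemma \ref{normal}(b), $\omega'=(1\wedge g)\omega$ for a unit $g\in\{X,X\}$. Both $\omega$ and $\omega'$ are antisymmetric, so $(g\wedge1)\omega=(1\wedge g)\omega$. The same identity then holds for every polynomial in $g$.

The commutative ring $R[g]\subset\{X,X\}\otimes R$ is finite over $R$. For $s$ large, $g$ is a square in each of its residue fields. By Hensel's lemma $g=\gamma^2$ for some $\gamma\in R[g]$, and then $(\gamma\wedge\gamma)\omega=\omega'$. So $\gamma$ induces an isomorphism of Hopf algebras $\theta:H\otimes\F_q\to H'\otimes\F_q$. For $\sigma\in\Gal$ we have $\sigma\gamma=\gamma u_\sigma$, where $u_\sigma\in R[g]$ and $u_\sigma^2=1$. The $u_\sigma$ preserve $\omega$, so they induce commuting involutions $U_\sigma$ of the Hopf algebra $H\otimes\F_q$, and $\sigma\theta=\theta U_\sigma$.

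Take $t_1,\dots,t_l$ from Lemma \ref{field} and lift them to $R$. By Lemma \ref{adm} there are admissible pairs $(t_i\gamma,\phi_i)$. In weight $k$ we have $\phi_{i*}=t_i^k\theta$. So on $P_k\otimes\F_q$ the map \eqref{trace} is
\[\textstyle\theta\circ\sum_\sigma\sigma(b_k)\,U_\sigma,\qquad b_k=\sum_it_i^k .\]
The eigenvalues of the sum have the form $\sum_\sigma\pm\sigma(b_k)$. They are nonzero for $k\leq k_0$, by the choice of the $t_i$. Thus the coalgebra map $\Phi_*$ is injective on primitives of weight at most $k_0$. It is therefore injective in these weights, and it is bijective there because $H$ and $H'$ have the same dimension in each weight.

For each $k_0$, the solutions $c\in\mm$ for which $\Phi_*$ preserves weight and is bijective in weights at most $k_0$ thus form a nonempty set. It is closed, by \eqref{rec}. Since $\mm$ is compact, one solution works for every $k_0$. The resulting map $\Phi:G\to\Gamma$ is a homology isomorphism.
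\end{proof}

\subsection{The case of rank one}\label{rankone}

Suppose that $r=1$. Then $M=S^m\cup e^{2m}$ with $m$ even, $\omega$ is a unit $u$, and $\lambda$ lies in the odd stem $m-1$. The Adams--Hilton model shows, as in \cite[\S4.3]{BB1}, that $H_*(\Omega M)$ has basis $z^k,xz^k$ for $k\geq0$, where $|x|=m-1$ and $|z|=3m-2$. Let $\vartheta\in\pi_{3m-3}(S^{m-1})$ be the attaching map of the cell of $\Omega M$ corresponding to $z$. If $\vartheta=0$, then $z$ is spherical, and multiplication of loops gives a homology isomorphism
\begin{equation}\label{split}
S^{m-1}\times\Omega S^{3m-1}\longrightarrow\Omega M .
\end{equation}

\begin{prop}\label{one}
If $r=1$ and $p\geq5$, then $\Omega M\simeq S^{m-1}\times\Omega S^{3m-1}$.
\end{prop}

\begin{proof}
The ring spectrum $\Sigma^\infty\Omega M_+$ is obtained from the free algebra on $x$ by killing $ux^2+\lambda x$. Let $v_0$ and $v_1$ be the generators of the spectrum $S^0\vee S^{m-1}$. Let $x$ act on it by $xv_0=v_1$ and $xv_1=\mu v_1$, where $\mu=\pm u^{-1}\lambda$ has the sign that makes $ux^2+\lambda x$ annihilate $v_0$. It then sends $v_1$ to a multiple of $\lambda^2v_1$, and $\lambda^2=0$ because $\lambda$ has odd degree.

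So $S^0\vee S^{m-1}$ is a module over $\Sigma^\infty\Omega M_+$. Acting on $v_0$ and projecting to $S^{m-1}$ gives a stable retraction of $\Omega M$ onto $S^{m-1}$. Hence $\vartheta$ is stably trivial. As $3m-3<pm-3$, it is trivial by \eqref{serre}.
\end{proof}

\subsection{From attaching maps to homotopy groups}

\begin{theorem}\label{main}
Let $M$ and $N$ be $(n-1)$-connected Poincar\'e duality complexes of dimension $d$. Suppose that $p\geq5$, or that $p=3$ and both top cells split off stably. Then $\Omega M$ and $\Omega N$ have equivalent $p$-completions if and only if $\ov M\simeq\ov N$.
\end{theorem}

\begin{proof}
Suppose that $\ov M\simeq\ov N\simeq\Sigma X$, and write $M=M(\omega,\lambda)$ and $N=M(\omega',\lambda')$. If $p=3$, we take $\lambda=\lambda'=0$ by Lemma \ref{normal}(c). For $r\geq2$, apply Propositions \ref{linear} and \ref{quadratic}. For $r=1$ and $p\geq5$, apply Proposition \ref{one}. For $r=1$ and $p=3$ the attaching maps differ by a unit, so $M\simeq N$. For $r=0$ both spaces are spheres.

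Conversely, write $\ov M=\Sigma X$ and $\ov N=\Sigma X'$. The maps $X\to\Omega M$ and $X'\to\Omega N$ are $(2n-3)$-connected, and $X$ and $X'$ have dimension at most $2n-4$. So an equivalence of completed loop spaces restricts to a homology isomorphism from $X$ to the completion of $X'$. This is an element of $\{X,X'\}\otimes\Z_p$. Any element of $\{X,X'\}=[X,X']$ congruent to it modulo $p$ is an equivalence.
\end{proof}

The homotopy groups of $M$ are finitely generated, so their $p$-completions determine their $p$-localizations. This completes the proof of Theorem A.

\section{Applications and Examples}\label{app}

Spaces are no longer assumed to be localized.

\subsection{Homotopy groups of $(n-1)$-connected $2n$-manifolds}

\begin{theorem}\label{sixteen}
Let $M$ be a $7$-connected Poincar\'e duality complex of dimension $16$ with $H_8(M;\Z)\cong\Z$. Then $\Omega M\simeq\Omega\mathbb{O}P^2$ after localization at any prime. In particular $\pi_*M\cong\pi_*\mathbb{O}P^2$.
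\end{theorem}

\begin{proof}
Write $M=S^8\cup_fe^{16}$ and $\mathbb{O}P^2=S^8\cup_\sigma e^{16}$, where $f$ and $\sigma$ have Hopf invariant $1$. Proposition \ref{one} covers $p\geq5$. The homotopy groups of spheres used below are in \cite{To}.

Localize at $2$. An element of $\pi_{15}(S^8)$ is determined by its Hopf invariant and its stable class in $\Z/16$. Both $f$ and $\sigma$ are stable generators, so $f=k\sigma$ stably for some odd $k$. The composite of $f$ with the degree $k$ map of $S^8$ has Hopf invariant $k^2$ and stable class $k^2\sigma$. It therefore equals $k^2\sigma$, and $M\simeq\mathbb{O}P^2$.

Now localize at $3$. Put $G=\Omega M$, and let $Z=S^7\cup_\vartheta e^{22}$ be its $22$-skeleton, where $\vartheta\in\pi_{21}(S^7)=\Z/3$. If $\vartheta$ were zero, \eqref{split} would give a fibration $S^7\to S^{23}\to M$. Its Thom space would have mod $3$ cohomology $\F_3[U]/(U^4)$ with $|U|=8$. This is impossible, since $U^3=\mathcal P^4U=\mathcal P^1\mathcal P^3U=0$. So $\vartheta\neq0$, and the homotopy type of $Z$ does not depend on $M$.

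The stable $14$-stem has no $3$-torsion, so $\Sigma^2\vartheta=0$ by \eqref{serre}. Hence $\Sigma Z\wedge Z$ is the cofibre of a stably trivial map $S^{29}\vee S^{44}\to S^{15}\vee S^{30}$. Its Whitehead product component is zero, since the cofibre is a suspension. Its other components are stable by \eqref{serre}. So $\Sigma Z\wedge Z$ is a wedge of spheres, and by induction so is $\Sigma Z^{\wedge k}$ for $k\geq2$. The Hopf construction $\Sigma Z^{\wedge k}\to\Sigma G$ hits $z^k$ and $xz^{k-1}$ in homology. Therefore
\[\Sigma G\simeq\Sigma Z\vee\textstyle\bigvee_{k\geq2}\big(S^{22k+1}\vee S^{22k-14}\big),\]
which does not depend on $M$. Huang and Wu \cite{HW} proved that connected $p$-local $H$-spaces of finite type with homotopy equivalent suspensions are homotopy equivalent. This gives the result. (For homotopy groups alone, it is enough to cancel finitely generated modules in the splitting $\Omega\Sigma G\simeq G\times\Omega\Sigma(G\wedge G)$.)
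\end{proof}

\begin{proof}[Proof of Theorem B]
For $r=0$ both manifolds are homotopy spheres, and $r\geq2$ is \cite[Theorem A]{BB1}. If $r=1$ then $n$ is $2$, $4$ or $8$. For $n=2$ both manifolds are homotopy equivalent to $\mathbb{C}P^2$, and $n=8$ is Theorem \ref{sixteen}. For $n=4$, it is shown in \cite[\S4.3]{BB1} that the manifolds fall into two classes, with isomorphic homotopy groups within each class, and with $\pi_{10}$ equal to $0$ in one class and $\Z/3$ in the other. The first class consists of those whose attaching map is stably trivial at $3$, which means that $\mathcal P^1=0$.
\end{proof}

\subsection{A counterexample at the prime $2$}\label{two}

The example rests on the fact that the top cell of a sphere bundle can be attached to a Moore space by a map of unexpectedly large order; compare \cite{Mu}.

\begin{proof}[Proof of Theorem C]
Let $L=S^7\cup_4e^8$. Let $E\to S^8$ be the pullback of the Hopf bundle $\sigma:S^{15}\to S^8$ along a map $[4]$ of degree $4$. Then $\ov E\simeq L$, and the order of the attaching map of the top cell is the least positive degree $t$ of a map $S^{15}\to E$.

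Let $v\in\pi_{15}(S^8)$ be the projection of such a map, and let $h$ be its Hopf invariant. The map $E\to S^{15}$ has degree $4$, so $[4]\circ v=4t\sigma$. Comparing Hopf invariants gives $t=4h$. Comparing stable classes then gives $4v=16h\sigma=0$ in the $2$-primary $7$-stem $\Z/16$. So $v$ is not a generator, $h$ is even, and $8$ divides $t$. Put $M=E\# E$. Then $\ov M\simeq L\vee L$, and the order of the attaching map of $M$ is a multiple of $8$.

The complex $L$ is the sixfold suspension of a $2$-complex, so it embeds in $S^{16}$. Let $N$ be the boundary of a smooth regular neighbourhood. Both $N$ and the complement are simply connected, and by Alexander duality the complement is homotopy equivalent to $L$. The resulting map $N\to L\times L$ restricts on $\ov N$ to a map into $L\vee L$, which is an equivalence by the Mayer--Vietoris sequence. So the attaching map of $N$ lies in the kernel of $\pi_{14}(L\vee L)\to\pi_{14}(L\times L)$. This kernel is $\pi_{14}(\Sigma\Omega L\wedge\Omega L)\cong\pi^s_{15}(L\wedge L)$, which is annihilated by $4$.

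Thus $\pi_{14}M$ and $\pi_{14}N$ are quotients of the finite $2$-group $\pi_{14}(L\vee L)$ by cyclic subgroups of different orders.
\end{proof}

\subsection{Stable homotopy types and connected sums}

\begin{cor}
Let $M$ and $N$ be closed oriented $(n-1)$-connected manifolds of dimension $d\leq3n-3$, where $n\geq4$.\\
\textup{(a)} If $\Sigma^\infty M\simeq\Sigma^\infty N$, then $\pi_*M\otimes\Z[1/6]\cong\pi_*N\otimes\Z[1/6]$.\\
\textup{(b)} $\pi_*(M\# N)\otimes\Z[1/6]\cong\pi_*(M\#-N)\otimes\Z[1/6]$.\\
\textup{(c)} If $p\geq5$ and $d-2n\leq2p-3$, then $\pi_*M\otimes\Z_{(p)}$ depends only on the groups $H_*(M;\Z)$.
\end{cor}

\begin{proof}
In each case we apply Theorem A. In (a), a stable equivalence restricts to the $(d-n)$-skeleta, which are in the stable range. In (b), both punctured manifolds are $\ov M\vee\ov N$. In (c), the $p$-local stable Hurewicz map of $\ov M$ is bijective below degree $d-n$ and onto in degree $d-n$, where the homology is free. So $\ov M$ is $p$-locally a wedge of spheres and Moore spaces.
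\end{proof}

For connected sums of products of spheres, (b) holds integrally by \cite[Theorem B]{BB1}.

\end{document}
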